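\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathsf m}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\kg}{k^{\mathrm g}}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}

\begin{document}

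\title[The kinetic limit of the low-density Lorentz gas]
{A short proof of the kinetic limit\\ for the low-density Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lorentz gas models a point particle moving among fixed spherical scatterers.
Marklof and Str\"ombergsson proved that, for a large class of deterministic
scatterer configurations, its trajectory converges in the Boltzmann-Grad limit to
a random flight driven by a Markov chain. We give a short, self-contained proof
under the same hypotheses on the configuration. The idea is to perturb the initial
velocity at random by an amount of order $\rho^{dn}$, where $\rho$ is the scatterer
radius and $d$ the dimension. This hardly changes the initial distribution, but it
gives the velocity after the $n$th collision a density to which the equidistribution
hypothesis applies directly. One induction covers hard spheres, potentials and
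general scattering maps, for both macroscopic and microscopic initial data.
\end{abstract}

\maketitle

\section{Introduction}

Place a ball of radius $\rho$ at each point of a locally finite set
$\cP\subset\R^d$, $d\geq2$, and let a point particle travel with unit speed,
changing direction only when it meets a ball. This is the Lorentz gas
\cite{Lorentz}. With $\cP$ fixed and the initial condition random, one asks
whether the trajectory, viewed on the scale $\rho^{1-d}$ of the mean free path,
has a limit in distribution as $\rho\to0$.

For Poisson configurations the limit is governed by the linear Boltzmann equation,
by work of Gallavotti \cite{Gallavotti}, Spohn \cite{Spohn} and Boldrighini,
Bunimovich and Sinai \cite{BBS}. Lattices lead to a different limit. It was found
in the plane by Caglioti and Golse \cite{CG}, subject to an independence
hypothesis, and established in all dimensions by Marklof and Str\"ombergsson
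\cite{MS11}. In the memoir \cite{MS}, Marklof and Str\"ombergsson proved
convergence for every configuration that satisfies a list of six hypotheses.
These hold for typical Poisson configurations, periodic sets and regular
cut-and-project sets \cite{MS}, and for finite unions of lattices \cite{PS}.
Polyhedral scatterers on a lattice, where memory is lost for arithmetic reasons,
were recently treated by Lutsko and Marklof \cite{LM}.

The purpose of this paper is to give a simpler proof of the convergence theorem of
\cite{MS}. No result of \cite{MS} or \cite{MS11} is used.

\subsection{Assumptions on the scatterer configuration}\label{sec:ass}

Let $S$ be the unit sphere in $\R^d$, with surface measure $d\omega(v)=dv$.
Vectors are rows, and we write $z=(z_1,z_\perp)\in\R\times\R^{d-1}$. Open and
closed balls in $\R^{d-1}$ are denoted by $B(w,r)$ and $\oB(w,r)$, and $B=B(0,1)$.
Throughout,
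\[
\ve=\rho^d
\]
is the radius of a scatterer in macroscopic units. Fix a map $R:S\to\SO(d)$ with
$vR(v)=e_1$ which is continuous except at one point, and put
$D_\rho=\diag(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1})$. The \emph{frame} of
$(q,v)\in\R^d\times S$ is the coordinate system $x\mapsto(x-q)R(v)D_\rho$.

A \emph{marking} is a map $\vs$ from $\cP$ to a compact metric space $\Sigma$.
Let $\cN$ be the Polish space of locally finite counting measures on
$\R^d\times\Sigma$, with the vague topology. For $A\subset\R^d$ we abbreviate
$Y(A\times\Sigma)$ to $Y(A)$. The configuration seen in the frame of $(q,v)$ is
\[
Y_\rho(q,v)=\sum_{p\in\cP\setminus\{q\}}\delta_{((p-q)R(v)D_\rho,\;\vs(p))}\in\cN .
\]
As in \cite[Section 2.3]{MS}, $\cP$ is called \emph{admissible} if there are a
marking, a constant $c>0$, a probability measure $\mm$ on $\Sigma$, a subset
$\cE\subset\cP$ of asymptotic density zero, and a weakly continuous family
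$(\mu_\vs)_{\vs\in\Sigma}$ of probability measures on $\cN$, with the following
properties. Here $\cP_T(\rho)=\{q\in\cP\setminus\cE:|q|<T\rho^{1-d}\}$.

\begin{itemize}
\item[{[P1]}] $\ve^{d-1}\sum_{p\in\cP}\delta_{(\rho^{d-1}p,\,\vs(p))}\to
c\,\vol\times\mm$ vaguely as $\rho\to0$.
\item[{[P2]}] For all $T\geq1$, $G\in C_b(\cN)$ and probability measures
$\lambda\ll\omega$,\footnote{In \cite{MS} the uniformity is expressed through a
metric on the space of laws. That version implies this one: along any sequence
with $\rho\to0$ and $\vs(q)\to\vs$, both terms tend to $\mu_\vs(G)$, and $\Sigma$
is compact.}
\[
\lim_{\rho\to0}\ \sup_{q\in\cP_T(\rho)}
\Bigl|\int_S G(Y_\rho(q,v))\,d\lambda(v)-\mu_{\vs(q)}(G)\Bigr|=0 .
\]
\item[{[P3]}] For every bounded Borel set $A\subset\R^d$,
\[
\lim_{t\to\infty}\limsup_{\rho\to0}\ (\vol\times\omega)
\bigl\{(Q,v)\in A\times S: Y_\rho(\rho^{1-d}Q,v)\bigl((0,t)\times B\bigr)=0\bigr\}=0 .
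\]
\item[{[Q1]}] Each $\mu_\vs$ is invariant under the group $\SO(d-1)$ of rotations
fixing $e_1$.
\item[{[Q2]}] For each $\vs$, $\mu_\vs$-almost every $Y$ has
$Y(\{t\}\times\R^{d-1})\leq1$ for all $t\in\R$.
\item[{[Q3]}] The $\mu_\vs$-probability that a given ball of radius $r$ in $\R^d$
is empty tends to zero as $r\to\infty$, uniformly in $\vs$ and in the centre.
\end{itemize}

\subsection{The Lorentz process for hard spheres and for potentials}\label{sec:lorentz}

There are two physical models. In the first, the particle is reflected specularly
at each ball. In the second, it moves with energy $\frac12$ in the potential
$\sum_{p\in\cP^\circ}W(|x-p|/\rho)$, where $\cP^\circ$ is a maximal subset of
$\cP$ with all mutual distances greater than $2\rho$. As in
\cite[Section 1.3]{MS}, $W$ is continuous on $\R_{>0}$, of class $C^2$ on $(0,1]$
and zero on $[1,\infty)$, with $\liminf_{r\to0}r^2W(r)\geq0$ and
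$\limsup_{r\to0}W(r)\neq\frac12$. Let $\theta(s)$ be the deflection angle at
impact distance $s$, so that the orbit past a single scatterer sweeps out the angle
$\pi-\theta(s)$ about its centre. We assume that
\begin{equation}\label{theta}
\text{$\theta$ is finite and $C^1$, with $\theta'\neq0$, on an open set
$I\subset(0,1)$ of full measure.}
\end{equation}
This includes the dispersing potentials of \cite[Theorem 1.3]{MS} and the more
general ones of \cite[Section 5.5]{MS}.

Let $(Q,v_0)$ be random with law $\Lambda\ll\vol\times\omega$, and start the
particle at $\rho^{1-d}Q$ in direction $v_0$. If $x(t)$ and $v(t)$ are its position
and direction of motion, the rescaled \emph{Lorentz process} is
\[
\Theta^\rho(t)=\bigl(\rho^{d-1}x(\rho^{1-d}t),\,v(\rho^{1-d}t)\bigr).
\]
Any convention may be used for singular trajectories and inaccessible starting
points, as these will be seen to have vanishing probability. For potentials, let
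$\overline\Theta{}^\rho$ be the same process, except that during each passage
through a scatterer the direction component is frozen at its value on entry.

A \emph{random flight process} is given by random $(Q,v_0)$, directions $v_j\in S$
and lengths $\xi_j\in(0,\infty)$ with $t_n=\xi_1+\cdots+\xi_n\to\infty$, through
\begin{equation}\label{flight}
\Theta(t)=\Bigl(Q+\sum_{j=1}^n\xi_jv_{j-1}+(t-t_n)v_n,\ v_n\Bigr),
\qquad t_n\leq t<t_{n+1}.
\end{equation}

\begin{thm}[{cf.\ \cite[Theorems 1.1 and 1.3]{MS}}]\label{thm:flight}
Let $\cP$ be admissible and $\Lambda\ll\vol\times\omega$. In either model there is
a random flight process $\Theta$ such that, as $\rho\to0$, the finite-dimensional
distributions of $\Theta^\rho$ converge to those of $\Theta$. Moreover,
$\Theta^\rho$ (for hard spheres) and $\overline\Theta{}^\rho$ (for potentials)
converge to $\Theta$ in distribution in the Skorokhod space
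$D([0,\infty),\R^d\times S)$.
\end{thm}

\begin{remark}
For potentials, \cite[Section 4.5]{MS} asserts Skorokhod convergence of
$\Theta^\rho$ itself. This needs a correction such as the freezing above, because
the typical paths of $\Theta^\rho$ are continuous, continuous paths form a closed
subset of the Skorokhod space, and $\Theta$ has jumps. The freezing does not affect
the position. It changes the direction only on intervals whose lengths tend to
zero.
\end{remark}

\subsection{The sequence of collisions}\label{sec:coll}

Theorem \ref{thm:flight} follows from a statement in discrete time, which we prove
for an abstract \emph{scattering map} $\Psi=(\Psi_1,\Psi_2)$. A particle that
reaches $q+\rho u$ with velocity $v$ leaves from $q+\rho\Psi_2(v,u)$ with velocity
$\Psi_1(v,u)$. Our only assumption is the following.

\begin{itemize}
\item[{[S]}] $\Psi$ is a $C^1$ map from an open set
$\cS\subset\{(v,u)\in S\times S:v\cdot u<0\}$ to
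$\{(v,b)\in S\times S:v\cdot b>0\}$. For each $v$, the set $\{u:(v,u)\in\cS\}$ has
full measure in its hemisphere, and on this set $\Psi_1(v,\cdot)$ has invertible
derivative.
\end{itemize}

This holds for all the maps allowed in \cite[Section 3.4]{MS}. It also holds in the
two physical models. Indeed, write $u=-\sqrt{1-s^2}\,v+se$ with $e\perp v$ a unit
vector. By conservation of angular momentum,
\[
\Psi_1=v\cos\theta(s)+e\sin\theta(s),\qquad
\Psi_2=\sqrt{1-s^2}\,\Psi_1+s\bigl(e\cos\theta(s)-v\sin\theta(s)\bigr),
\]
with $\theta(s)=\pi-2\arcsin s$ for hard spheres. The map $se\mapsto\Psi_1$ has
Jacobian $|\theta'(s)|\,|s^{-1}\sin\theta(s)|^{d-2}$, so we may define $\cS$ by the
conditions $s\in I$ and $\sin\theta(s)\neq0$.

The point of impact with \emph{impact parameter} $w\in B$ is
\[
u(v,w)=\bigl(-\sqrt{1-|w|^2},\,w\bigr)R(v)^{-1}.
\]
Call $q\in\cP$ \emph{separated} if $\dist(q,\cP\setminus\{q\})>2\rho$. Given
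$(x_0,v_0)$, we construct the collisions recursively. Let $\tau_j$ be the infimum
of all $t>0$ for which $x_{j-1}+tv_{j-1}$ lies in one of the open balls. The $j$th
collision is \emph{defined} if the earlier ones are, if $0<\tau_j<\infty$, and if
\begin{equation}\label{dyn1}
x_{j-1}+\tau_jv_{j-1}=q_j+\rho u_j
\end{equation}
with $q_j\in\cP$ separated and $(v_{j-1},u_j)\in\cS$. We then put
\begin{equation}\label{dyn2}
(v_j,b_j)=\Psi(v_{j-1},u_j),\quad x_j=q_j+\rho b_j,\quad
\xi_j=\rho^{d-1}\tau_j,\quad \vs_j=\vs(q_j).
\end{equation}
Separated points belong to $\cP^\circ$. Hence these collisions, as long as they are
defined, are the true ones in both physical models.

From now on $\rho\to0$ along an arbitrary sequence. We consider two kinds of
initial data.

\begin{itemize}
\item[(A)] \emph{Macroscopic.} Here $x_0=\rho^{1-d}Q$, and $Z_0^\rho=Z_0=(Q,v_0)$
has law $\Lambda\ll\vol\times\omega$.
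\item[(B)] \emph{Near a scatterer.} Here $v_0$ has a law $\lambda\ll\omega$ carried
by an open set $U\subset S$, and $x_0=q_0+\rho b_0$ with $b_0=\beta_\rho(v_0)$. The
point $q_0\in\cP_T(\rho)$ may depend on $\rho$, with $T$ fixed and
$\vs(q_0)\to\vs_0$. The maps $\beta_\rho\in C^1(U,\R^d)$ and their derivatives are
uniformly bounded, $\beta_\rho\to\beta$ pointwise, and the rays
$\beta_\rho(v)+\R_{>0}v$ miss the open unit ball. We set
$Z_0^\rho=(\vs(q_0),v_0,\beta_\rho(v_0))$ and $Z_0=(\vs_0,v_0,\beta(v_0))$.
\end{itemize}
The \emph{record} of the first $n$ collisions is
\[
Z_n^\rho=\bigl(Z_0^\rho,\ (\xi_j,\vs_j,u_j,v_j,b_j)_{j=1}^n\bigr),
\]
a point in a product of Euclidean spaces and copies of $\Sigma$. Undefined
quantities take an isolated dummy value, at which all test functions vanish.

\begin{thm}[{cf.\ \cite[Theorems 1.2, 4.1 and 4.6]{MS}}]\label{thm:main}
Let $\cP$ be admissible and let $\Psi$ satisfy {\rm[S]}. The functions $\kg$ and
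$k(w',\vs;\cdot)$ of Section \ref{sec:kernels}, which depend neither on $\Psi$ nor
on the initial data, are probability densities on $\R_{>0}\times B\times\Sigma$
with respect to $d\xi\,dw\,d\mm$, and are bounded by $c$. In both cases {\rm(A)}
and {\rm(B)}, and for every $n$, the $n$th collision is defined with probability
tending to one, and $Z_n^\rho$ converges in distribution to the record $Z_n$ of the
following Markov chain. Given $Z_{j-1}$, the triple $(\xi_j,w_j,\vs_j)$ has density
\[
\begin{cases}
\kg&\text{in case {\rm(A)} with }j=1,\\
k\bigl((b_{j-1}R(v_{j-1}))_\perp,\vs_{j-1};\,\cdot\,\bigr)&\text{otherwise},
\end{cases}
\]
and $u_j=u(v_{j-1},w_j)$, $(v_j,b_j)=\Psi(v_{j-1},u_j)$.
\end{thm}

\begin{remark}
Suppose that each $\Psi_1(v,\cdot)$ is injective, as it is for hard spheres and in
\cite[Section 3.4]{MS}. For successive velocities $v_-,v,v_+$, the impact parameter
$w$ is then a function of $(v,v_+)$, and $w'=(bR(v))_\perp$ is a function of
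$(v_-,v)$. Define the differential cross section by $dw=\sigma(v,v_+)\,dv_+$. In
case (A), the theorem says that $(\xi_j,\vs_j,v_j)_{j\geq1}$ converges to the
second-order Markov process with collision kernels
\begin{align*}
p(v;\xi,\vs_+,v_+)&=\sigma(v,v_+)\,\kg(\xi,w,\vs_+),\\
p_0(v_-,\vs,v;\xi,\vs_+,v_+)&=\sigma(v,v_+)\,k(w',\vs;\xi,w,\vs_+).
\end{align*}
This is \cite[Theorems 1.2 and 4.6]{MS}. The uniform statement
\cite[Theorem 4.1]{MS} is recovered in Corollary \ref{cor:unif}.
\end{remark}

\subsection{Outline of the paper}

The difficulty is that [P2] concerns a fixed scatterer and a velocity with a fixed
density, whereas $q_n$ and $v_n$ both oscillate rapidly with the initial condition.
In \cite{MS}, following \cite{MS11}, the beam of trajectories is cut into pieces
according to the next scatterer and a cell of outgoing directions. Partly shadowed
pieces are estimated and discarded, a uniform induction hypothesis is applied to
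the others, and the pieces are reassembled. This is done separately for the two
kinds of initial data.

We do not decompose the beam. Instead we move $v_0$ by $\ve^ny$, where $y$ is random
with $|y|\leq\delta$. The law of the initial condition changes by $o(1)$ in total
variation. Each flight and collision magnifies the perturbation by a factor of
order $\ve^{-1}$. So $q_1,\ldots,q_n$ stay the same and the record moves by
$O(\delta)$, while $v_n$ acquires a density from a compact family. Now [P2] shows
that the configuration seen from $(q_n,v_n)$ depends on the past only through
$\vs_n$, and the next collision is an almost surely continuous function of what is
seen. This needs no uniformity in the induction hypothesis, no separate estimate
for grazing trajectories, and no macroscopic limit point process.

Sections \ref{sec:pp} and \ref{sec:first} treat a single flight. The ideas there,
and the first-moment bound for $\cE$ in Section \ref{sec:proof}, come from
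\cite[Sections 2.4, 2.5, 3.1 and 3.2]{MS}; we prove the few statements we need.
Section \ref{sec:pert} contains the new argument, and Section \ref{sec:conv}
completes the proofs. The derivative computation in Lemma \ref{lem:pert} is the
usual one for dispersing billiards \cite{CM}, and its one-step analogue is
\cite[Lemma 3.2]{MS11}. Deducing asymptotic independence from asymptotic invariance
is a familiar principle in ergodic theory \cite{Eagleson,Zweimuller}, and the scales
$\ve,\ve^2,\ldots$ play a role like the one they have in reiterated homogenisation
\cite{AB}.

We use two standard facts about random elements of Polish spaces
\cite[Theorem 3.1.8 and Proposition 3.4.6]{EK}. A sequence that converges in
distribution can be realised so as to converge almost surely (Skorokhod's
representation). Pairs $(X_i,X_i')$ converge in distribution to $(X,X')$ if
$\EE F(X_i)G(X_i')\to\EE F(X)G(X')$ for all bounded Lipschitz $F$ and $G$.

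\section{Point processes and transition kernels}\label{sec:pp}

\subsection{Consequences of the assumptions}

Let $\Sigma'$ be the closure of $\vs(\cP\setminus\cE)$. Since [P1] remains true
when $\cE$ is removed from the sum, $\mm(\Sigma')=1$.

\begin{lem}\label{lem:basic}
Let $\vs\in\Sigma'$ and let $Y$ have law $\mu_\vs$.
\begin{itemize}
\item[(i)] The intensity measure of $Y$ is at most $c\,\vol\times\mm$.
\item[(ii)] For each $w'\in\R^{d-1}$, almost surely $Y(\R_{>0}\times B(w',1))>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $f\in C_c(\R^d\times\Sigma)$, $f\geq0$. The expectation of $Y(f)$ is lower
semicontinuous in the law of $Y$, so we may assume that $\vs=\vs(q)$ for a fixed
$q\in\cP\setminus\cE$. Let $v\in S$ and $K\in\SO(d-1)$ be uniform and independent.
By [P2] and [Q1], the law of $Y_\rho(q,v)K$ tends to $\mu_\vs$. Moreover $K$
commutes with $D_\rho$, and $R(v)K$ is uniform in $\SO(d)$. Hence
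\[
\EE\,Y(f)\leq\liminf_{\rho\to0}\sum_{p\in\cP\setminus\{q\}}\frac1{\omega(S)}
\int_S f\bigl(r_pz_1,\ \ve^{-1}r_pz_\perp,\ \vs(p)\bigr)\,d\omega(z),
\qquad r_p=\rho^{d-1}|p-q| .
\]
Only bounded $r_p$ contribute. Fix $\gamma>0$. Uniformly for $r_p\geq\gamma$, the
term indexed by $p$ equals
\[
\frac{\ve^{d-1}}{\omega(S)\,r_p^{d-1}}
\Bigl(\sum_\pm\int_{\R^{d-1}}f(\pm r_p,w,\vs(p))\,dw+o(1)\Bigr).
\]
By [P1] and polar coordinates, the sum of these terms tends to
$c\int_{|z_1|\geq\gamma}f\,dz\,d\mm$. Every term is $O((\rho/|p-q|)^{d-1})$, and
$\#\{p\in\cP:0<|p-q|<r\}=O_q(r^d)$ for all $r>0$. Summing over dyadic shells, the
terms with $r_p<\gamma$ therefore contribute $O_q(\gamma)$. Let $\gamma\to0$.

(ii) We have $Y_{r\rho}(q,v)=Y_\rho(q,v)D_r$. So [P2] shows that $\mu_{\vs(q)}$ is
$D_r$-invariant for $q\in\cP\setminus\cE$ and $r>0$, and by continuity so is
$\mu_\vs$. The ball of radius $r$ centred at $(r,rw')$ is mapped by $D_r$ into
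$\R_{>0}\times B(w',1)$. Let $r\to\infty$ and apply [Q3].
\end{proof}

\subsection{The transition kernels}\label{sec:kernels}

Call $Y\in\cN$ \emph{$w'$-generic} if it has the property in [Q2], has no point with
$z_1=0$ or $|z_\perp-w'|=1$, and has a point in $\R_{>0}\times B(w',1)$. In that
case let $(z^*,\vs^*)$ be the point of $Y$ in this half-cylinder with least first
coordinate, and call
\[
(z_1^*,\ w'-z_\perp^*,\ \vs^*)\in\R_{>0}\times B\times\Sigma
\]
the \emph{first hit} from $w'$. Let $\vs\in\Sigma'$ and $w'\in\R^{d-1}$. By [Q2] and
Lemma \ref{lem:basic}, $\mu_\vs$-almost every $Y$ is $w'$-generic, and the law of
the first hit is at most $c\,d\xi\,dw\,d\mm$. We define $k(w',\vs;\cdot)\leq c$ to be
its density, chosen jointly Borel in all variables. We also define
\begin{equation}\label{kg}
\kg(\xi,w,\vs)=c\,\mu_\vs\bigl\{Y:Y\bigl((-\xi,0)\times B(w,1)\bigr)=0\bigr\}.
\end{equation}
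Proposition \ref{prop:first} will show that $\kg$ is a probability density. For
$\vs$ in the null set $\Sigma\setminus\Sigma'$ we put $k(w',\vs;\cdot)=\kg$.

Up to the normalising factor $\vol(B)$, these are the kernels of
\cite[Section 3.1]{MS}; the expression \eqref{kg} appears in
\cite[Section 3.3]{MS}.

\section{First collisions}\label{sec:first}

Along with the record, we keep track of how far a trajectory is from being
singular.

\begin{definition}
Let $L_j$ be the segment from $x_{j-1}$ to $q_j+\rho u_j$. The \emph{margin}
$\Delta_j$ of the $j$th flight is the least of the numbers
\begin{gather*}
\xi_j,\qquad\xi_j^{-1},\qquad\dist\bigl((v_{j-1},u_j),\,(S\times S)\setminus\cS\bigr),\\
\rho^{-1}\dist(L_j,\cP\setminus\{q_{j-1},q_j\})-1,\qquad
\rho^{-1}\dist(q_j,\cP\setminus\{q_j\})-2 .
\end{gather*}
Here $q_0$ is omitted in case (A), and $\Delta_j=0$ if the $j$th collision is
undefined. A trajectory is \emph{$(n,\eta)$-regular} if $\Delta_j>\eta$ and
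$q_j\notin\cE$ for $1\leq j\leq n$.
\end{definition}

The statement to be proved by induction is
\begin{equation}\tag{H$_n$}
Z_n^\rho\to Z_n\ \text{in distribution},\qquad
\lim_{\eta\to0}\liminf_{\rho\to0}\PP\bigl((n,\eta)\text{-regular}\bigr)=1 .
\end{equation}
In case (B), (H$_0$) is immediate. In case (A) the induction starts at $n=1$.

Both proofs in this section rest on two observations. First, in the frame of
$(q,v)$ a segment $L$ parallel to $v$ (possibly a single point) takes the form
$[a,a']\times\{w\}$. If $p$ has coordinates $z$ in this frame, then
\begin{equation}\label{tube}
z\in[a,a']\times B(w,r)\ \Longrightarrow\ \dist(p,L)<r\rho\ \Longrightarrow\
z\in[a-r\ve,a'+r\ve]\times B(w,r).
\end{equation}
Second, let $Y_\rho\to Y$ in $\cN$. For a compact set $C$ and a bounded open set $O$
in $\R^d\times\Sigma$, we have $Y_\rho(C)\leq Y(C)$ and $Y_\rho(O)\geq Y(O)$ for
small $\rho$.

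\subsection{Initial conditions near a scatterer}

The following lemma is deterministic.

\begin{lem}\label{lem:next}
Let $q_0\in\cP$, $v_0\in S$ and $b_0\in\R^d$ depend on $\rho$, with the ray
$b_0+\R_{>0}v_0$ missing the open unit ball. Suppose that
$(v_0,b_0,Y_\rho(q_0,v_0))\to(v,b,Y)$, that $R$ is continuous at $v$, and that $Y$
is $w'$-generic for $w'=(bR(v))_\perp$. Let $(\xi,w,\vs)$ be the first hit, and
suppose that $(v,u(v,w))\in\cS$. Then the first collision of the particle starting
at $(q_0+\rho b_0,v_0)$ is defined for small $\rho$, and
\[
(\xi_1,\vs_1,u_1)\to(\xi,\vs,u(v,w)),\qquad\liminf_{\rho\to0}\Delta_1>0 .
\]
\end{lem}

\begin{proof}
By genericity, $z^*=(\xi,w'-w)$ is the only point of $Y$ in the compact set
\[
\bigl([0,\xi]\times\oB(w',1)\bigr)\cup\bigl(\{\xi\}\times\oB(z^*_\perp,3)\bigr),
\]
and hence in its closed $\gamma$-neighbourhood $C$, for some $\gamma>0$. For small
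$\rho$, $Y_\rho(q_0,v_0)$ thus has exactly one point in $C$. This point and its mark
converge to $(z^*,\vs)$. Let $p\in\cP$ be the corresponding centre.

In the frame of $(q_0,v_0)$ the particle starts at $(0,w')+o(1)$ and moves in the
direction $e_1$. Its ray therefore enters the ball about $p$ at $(\xi,w')+o(1)$,
with impact parameter $w+o(1)$. Let $L$ be the part of the ray before this entry. By
\eqref{tube}, a point of $\cP\setminus\{q_0,p\}$ at distance less than
$(1+\gamma/2)\rho$ from $L$, or less than $3\rho$ from $p$, would give a second
point in $C$. Also $|p-q_0|/\rho\to\infty$. Hence $q_1=p$, and the assertions
follow.
\end{proof}

\subsection{Macroscopic initial conditions}

Here we look at the first flight from its end point.

\begin{prop}\label{prop:first}
The function $\kg$ is a probability density, and {\rm(H$_1$)} holds in case
{\rm(A)}.
\end{prop}

\begin{proof}
By approximation in total variation we may assume that $\Lambda$ has a density
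$\Lambda'\in C_c(\R^d\times S)$. Let $A_t$ be the event $0<\rho^{d-1}\tau_1<t$. By
[P1], the probability of starting in a closed ball is $O(\ve)$. Hence [P3] gives
\begin{equation}\label{At}
\lim_{t\to\infty}\liminf_{\rho\to0}\PP(A_t)=1 .
\end{equation}
Fix $t$, and choose $T>t+1$ so that $\Lambda'(Q,v)=0$ for $|Q|\geq T-t-1$. The
initial conditions $(Q,v)$ in $A_t$ are exactly those of the form
\begin{equation}\label{unfold}
Q=\rho^{d-1}q+\ve\,u(v,w)-\xi v,\qquad q\in\cP,\quad(\xi,w)\in(0,t)\times B,
\end{equation}
for which the segment $L$ from $\rho^{1-d}Q$ to $q+\rho u(v,w)$ is \emph{free}, that
is, meets no open ball. The representation is unique, except on the null set where
the ray passes through the intersection of two spheres. For fixed $q$ and $v$ we
have $dQ=\ve^{d-1}d\xi\,dw$. Only $|q|<T\rho^{1-d}$ can contribute, and the
$o(\ve^{1-d})$ such points in $\cE$ contribute $o(1)$ to any probability.

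Let $\nu_\rho$ be the image of
$\ve^{d-1}\sum_{q\in\cP_T(\rho)}\delta_q\times dv\,d\xi\,dw$ under
\[
(q,v,\xi,w)\mapsto\bigl(\rho^{d-1}q,\ \vs(q),\ v,\ \xi,\ w,\ Y_\rho(q,v)\bigr).
\]
We have shown that, uniformly over Borel functions $|\Phi|\leq1$ of the initial
condition,
\begin{equation}\label{unfold2}
\EE[\Phi;A_t]=\int\mathbf 1\{L\text{ free}\}\,\Phi(Q,v)\,\Lambda'(Q,v)\,d\nu_\rho+o(1),
\end{equation}
with $Q$ given by \eqref{unfold}. Test $\nu_\rho$ against a product of continuous
functions, and apply [P2] to the integral over $v$ and then [P1] to the sum over
$q$. This shows that $\nu_\rho$ converges weakly to the finite measure
\[
\nu=c\,\mathbf 1\{|Q'|<T\}\,dQ'\,d\mm(\vs)\,dv\,d\xi\,dw\,d\mu_\vs(Y).
\]

Put $O=(-\xi,0)\times B(w,1)$. At $\nu$-almost every point, $R$ is continuous at
$v$, $(v,u(v,w))\in\cS$, and, by Lemma \ref{lem:basic}(i), $Y$ has no point on
$\partial O$ or on $\{z_1=0\}$. Consider data $(q,v,\xi,w)$ depending on $\rho$
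whose images converge to such a point. In the frame of $(q,v)$, the segment $L$
converges to $[-\xi,0]\times\{w\}$. If $Y(O)>0$, then by \eqref{tube} $L$ is
eventually not free. If $Y(O)=0$, then $Y$ has no point in a closed neighbourhood of
$\overline O\cup(\{0\}\times\oB(0,3))$. In that case \eqref{tube} shows that
eventually $L$ is free and $q$ is separated, and that $\liminf\Delta_1>0$.

Now apply Skorokhod's representation to the normalised measures, and bounded
convergence to \eqref{unfold2}. This gives
\[
\lim_{\eta\to0}\limsup_{\rho\to0}
\PP\bigl(A_t,\ \text{not $(1,\eta)$-regular}\bigr)=0 .
\]
After the substitution $Q=Q'-\xi v$ it also gives, for bounded continuous $f$,
\[
\EE[f(Z_1^\rho);A_t]\to\int_{\xi<t}f\bigl(Q,v,\xi,\vs,u,\Psi(v,u)\bigr)\,
\kg(\xi,w,\vs)\,d\xi\,dw\,d\mm(\vs)\,d\Lambda(Q,v),
\]
where $u=u(v,w)$. Let $t\to\infty$ and use \eqref{At}. The choice $f=1$ shows that
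$\kg$ has integral one, and (H$_1$) follows.
\end{proof}

\section{Perturbing the initial velocity}\label{sec:pert}

In both cases the initial condition has the form $(a+\rho\beta_\rho(v),v)$ with
$v\in U$. In case (A) we take $a=\rho^{1-d}Q$, $U=S$ and $\beta_\rho=0$, and in case
(B) we take $a=q_0$. Fix $n\geq1$. For $y\in v^\perp$ put
\begin{equation}\label{vy}
v_0(y)=\frac{v+\ve^ny}{|v+\ve^ny|}.
\end{equation}
We write $v_j(y)$, $Z_n^\rho(y)$, and so on, for the data of the trajectory with the
same $a$ and with $v$ replaced by $v_0(y)$.

\subsection{Stability of regular trajectories}

\begin{lem}\label{lem:pert}
Let $0<\eta<1$. There are $\rho_0,\delta_0,\kappa>0$ such that, for $\rho<\rho_0$
and every $(n,\eta)$-regular trajectory with $\dist(v,S\setminus U)>\eta$, the
following holds on the ball $|y|<\delta_0$.
\begin{itemize}
\item[(i)] The first $n$ collisions are defined, the centres $q_1,\ldots,q_n$ do not
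depend on $y$, and $Z_n^\rho(y)$ is $C^1$ with derivative $O(1)$.
\item[(ii)] We have $|v_n(y)-v_n(y')|\geq\kappa|y-y'|$, and the Jacobian of
$y\mapsto v_n(y)$ is $J(y)+O(\ve)$ for a uniformly continuous function
$J\geq\kappa$.
\end{itemize}
All constants, and the modulus of continuity of $J$, depend only on $n$, $\eta$,
$\Psi$ and the $C^1$ bound for $\beta_\rho$.
\end{lem}

\begin{proof}
Let $O$ be the set of $y$, $|y|<1$, whose trajectory is $(n,\eta/2)$-regular and
visits the same centres $q_1,\ldots,q_n$ as for $y=0$. Any solution of
\eqref{dyn1}--\eqref{dyn2} with positive margins is a true trajectory, since an
outgoing ray does not return to the ball it leaves. As $v_{j-1}\cdot u_j\neq0$, the
implicit function theorem now shows that $O$ is open and that the record is $C^1$ on
$O$. For $y\in O$, the triples $(\xi_j,v_{j-1},u_j)$ lie in a compact subset of
$\R_{>0}\times\cS$ determined by $\eta$.

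Let a dot denote the derivative in $y$ along a unit vector $h\in v^\perp$. Then
$\dot v_0=\ve^n(h+O(\ve))$ and $\dot b_0=O(\ve^n)$, where $b_0=\beta_\rho(v_0)$.
Divide \eqref{dyn1} by $\rho$ and differentiate:
\[
\dot u_j=\dot b_{j-1}+\ve^{-1}\xi_j\dot v_{j-1}+\ve^{-1}\dot\xi_jv_{j-1}.
\]
Let $\Pi_j$ be the projection onto $u_j^\perp$ along $v_{j-1}$. Since
$\dot u_j\perp u_j$ and $\dot v_{j-1}\perp v_{j-1}$, we obtain
\begin{gather*}
\dot u_j=\Pi_j\bigl(\dot b_{j-1}+\ve^{-1}\xi_j\dot v_{j-1}\bigr),\qquad
\dot\xi_j=\ve\,(\dot u_j-\dot b_{j-1})\cdot v_{j-1},\\
(\dot v_j,\dot b_j)=D\Psi(v_{j-1},u_j)\,(\dot v_{j-1},\dot u_j).
\end{gather*}
By induction on $j\leq n$ it follows that, on $O$,
\begin{equation}\label{deriv}
\dot\xi_j,\ \dot u_j,\ \dot v_j,\ \dot b_j=O(\ve^{n-j}),\qquad
\dot v_j=\ve^{n-j}\bigl(M_j\cdots M_1h+O(\ve)\bigr),
\end{equation}
where $M_j=\xi_j\,D_u\Psi_1(v_{j-1},u_j)\circ\Pi_j$.

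Suppose that the half-open segment $[0,y)$ lies in $O$. By \eqref{deriv}, the record
extends to $y$, still solves \eqref{dyn1}--\eqref{dyn2}, and differs from its value
at $0$ by $O(|y|)$. The end points of each $L_j$ have moved by $O(\rho|y|)$. So every
margin exceeds $\eta-O(|y|)$, and $y\in O$ provided that $|y|<\delta_0$ with
$\delta_0$ small. As $O$ is open and contains $0$, it contains the ball
$|y|<\delta_0$. This proves (i).

Let $M(y)$ be the restriction of $M_n\cdots M_1$ to $v^\perp$. By [S], $M_j$ maps
$v_{j-1}^\perp$ isomorphically onto $v_j^\perp$, and it depends continuously on
$(\xi_j,v_{j-1},u_j)$. By compactness and (i), $M$ is bounded and has a uniform
modulus of continuity, and $|M(0)h|\geq2\kappa_1|h|$ for a uniform $\kappa_1>0$. By
\eqref{deriv}, $Dv_n(y)=M(y)+O(\ve)$. Shrink $\delta_0$ and $\rho_0$ so that $M(y)$
and $Dv_n(y)$ are within $\kappa_1$ of $M(0)$ in operator norm. Then (ii) holds, with
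$J(y)$ the Jacobian of the linear map $M(y)$ and
$\kappa=\min(\kappa_1,\kappa_1^{d-1})$.
\end{proof}

\subsection{Loss of memory}

\begin{definition}
A uniformly bounded family of Borel functions $g_\rho:\cP\times S\to\R$ is
\emph{negligible} if, for all $T\geq1$ and $\varphi\in L^1(S)$,
\begin{equation}\label{negl}
\lim_{\rho\to0}\ \sup_{q\in\cP_T(\rho)}\Bigl|\int_Sg_\rho(q,v)\,\varphi(v)\,dv\Bigr|=0 .
\end{equation}
\end{definition}

Since the $g_\rho$ are uniformly bounded, \eqref{negl} then holds uniformly for
$\varphi$ in any relatively compact subset of $L^1(S)$. The next proposition is the
main step of the proof.

\begin{prop}\label{prop:key}
Assume {\rm(H$_n$)}, where $n\geq1$ in case {\rm(A)} and $n\geq0$ in case {\rm(B)}.
Then, for every negligible family $g_\rho$ and every bounded Lipschitz function $F$,
\[
\lim_{\rho\to0}\EE\bigl[F(Z_n^\rho)\,g_\rho(q_n,v_n)\bigr]=0 .
\]
\end{prop}

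\begin{proof}
For $n=0$ this follows from \eqref{negl}, because $F(Z_0^\rho)\,d\lambda/d\omega$
converges in $L^1(S)$. Let $n\geq1$, and assume that $|F|,|g_\rho|\leq1$. Put
$\Phi(a,v)=F(Z_n^\rho)g_\rho(q_n,v_n)$, with $\Phi=0$ where this is undefined. Fix
$\eta$, and then $\delta<\delta_0$, with $\delta_0$ as in Lemma \ref{lem:pert}. Fix
a continuous radial probability density $\chi$ on $\R^{d-1}$ which vanishes for
$|y|\geq\delta$.

Given $v$, choose $y\in v^\perp$ with density $\chi$. The random step
$v\mapsto v_0(y)$ commutes with rotations, and so preserves $\omega$. It therefore
acts on densities as an $L^1$ contraction, by averaging over neighbourhoods of radius
$O(\ve^n)$. These operators converge strongly to the identity, as one sees on
continuous densities of compact support. Thus the step changes $\Lambda$, or
$\lambda$, by $o(1)$ in total variation, and
\begin{equation}\label{resample}
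\EE\,\Phi(a,v)=\EE\int_{v^\perp}\Phi(a,v_0(y))\,\chi(y)\,dy+o(1).
\end{equation}

Let $\Omega_\eta$ be the event that the unperturbed trajectory is $(n,\eta)$-regular,
$\dist(v,S\setminus U)>\eta$ and $\rho^{d-1}|a|<\eta^{-1}$. On $\Omega_\eta$, for
small $\rho$, we have $q_n\in\cP_{(n+2)/\eta}(\rho)$. By Lemma \ref{lem:pert}, the
inner integral in \eqref{resample} then equals
\begin{multline}\label{inner}
F(Z_n^\rho)\int_{v^\perp}g_\rho(q_n,v_n(y))\,\chi(y)\,dy+O_\eta(\delta)\\
=F(Z_n^\rho)\int_Sg_\rho(q_n,v')\,\varphi(v')\,dv'+O_\eta(\delta+\ve),
\end{multline}
where $\varphi(v_n(y))=\chi(y)/J(y)$ for $|y|\leq\delta$, and $\varphi=0$ elsewhere.
The inverse of $y\mapsto v_n(y)$ is $\kappa^{-1}$-Lipschitz, the image of
$\{|y|<\delta\}$ is open, and $\varphi$ vanishes on the boundary of this image. For
fixed $\eta$ and $\chi$, the functions $\varphi$ that occur are therefore uniformly
bounded and equicontinuous on $S$. By the Arzel\`a--Ascoli theorem and \eqref{negl},
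the last integral in \eqref{inner} tends to zero uniformly on $\Omega_\eta$. Hence
\[
\limsup_{\rho\to0}|\EE\,\Phi|\leq O_\eta(\delta)+\limsup_{\rho\to0}\PP(\Omega_\eta^c).
\]
Let $\delta\to0$, and then let $\eta\to0$ and use (H$_n$).
\end{proof}

\section{Convergence to a random flight process}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to show that (H$_n$) implies (H$_{n+1}$). For $G\in C_b(\cN)$, the family
\[
g_\rho(q,v)=G(Y_\rho(q,v))-\mu_{\vs(q)}(G)
\]
is negligible by [P2]. Proposition \ref{prop:key}, (H$_n$) and the continuity of
$\vs\mapsto\mu_\vs$ give
\[
\EE\bigl[F(Z_n^\rho)\,G(Y_\rho(q_n,v_n))\bigr]\to\EE\bigl[F(Z_n)\,\mu_{\vs_n}(G)\bigr]
\]
for all bounded Lipschitz $F$. In other words,
\begin{equation}\label{joint}
\bigl(Z_n^\rho,\,Y_\rho(q_n,v_n)\bigr)\to(Z_n,Y)\quad\text{in distribution},
\end{equation}
where $Y$ has conditional law $\mu_{\vs_n}$ given $Z_n$.

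For given $\rho$, the left side of \eqref{joint} determines $Z_{n+1}^\rho$ and
$\Delta_{n+1}$. Realise the convergence almost surely. The limit almost surely
satisfies the hypotheses of Lemma \ref{lem:next}. Indeed, by [S] the limiting
velocity $v_n$ has an absolutely continuous law, and so avoids the discontinuity of
$R$. Since $\vs_n\in\Sigma'$, the configuration $Y$ is $w'$-generic for
$w'=(b_nR(v_n))_\perp$. Its first hit $(\xi,w,\vs)$ has conditional density
$k(w',\vs_n;\cdot)$, and so $(v_n,u(v_n,w))\in\cS$. The lemma and the continuity of
$\Psi$ now give $Z_{n+1}^\rho\to Z_{n+1}$ and $\liminf\Delta_{n+1}>0$ almost surely.
Consequently $Z_{n+1}^\rho\to Z_{n+1}$ in distribution, and
\[
\lim_{\eta\to0}\limsup_{\rho\to0}\PP(\Delta_{n+1}\leq\eta)=0 .
\]

Finally we must exclude $q_{n+1}\in\cE$. Fix $\eta$ and put
$C=2+\sup_\rho\sup|\beta_\rho|$. Let $g_\rho(q,v)$ be the indicator of the event
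that some $p\in\cE$ satisfies
\[
\eta/2\leq\rho^{d-1}|p-q|\leq2/\eta,\qquad\dist(p,\,q+\R v)\leq C\rho .
\]
Each $p$ accounts for a set of directions of measure $O(\ve^{d-1})$. For
$q\in\cP_T(\rho)$, the relevant $p$ satisfy $|p|\leq(T+2/\eta)\rho^{1-d}$, so their
number is $o(\ve^{1-d})$. Hence $g_\rho$ is negligible, and by Proposition
\ref{prop:key},
\[
\limsup_{\rho\to0}\PP(\Delta_{n+1}>\eta,\ q_{n+1}\in\cE)
\leq\lim_{\rho\to0}\EE\,g_\rho(q_n,v_n)=0 .
\]
This proves (H$_{n+1}$), and with it the theorem. \qed

\subsection{Uniformity}

The uniform statement \cite[Theorem 4.1]{MS} is a formal consequence of case (B).
Let $X_n$ be the set of records with $v_0\in U$, $\xi_j>0$, $(v_{j-1},u_j)\in\cS$
and $(v_j,b_j)=\Psi(v_{j-1},u_j)$ for all $j\leq n$.

\begin{cor}\label{cor:unif}
Fix $n$, $T$ and $U$. Let $F_1$ be a relatively compact set of probability densities
in $L^1(U)$, and $F_2$ a uniformly bounded, pointwise equicontinuous family of
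functions on $X_n$. Let $F_3$ be a relatively compact subset of $C_b(U,\R^d)$,
consisting of $C^1$ maps with uniformly bounded derivatives that satisfy the ray
condition in {\rm(B)}. Start the particle at $(q_0+\rho\beta(v_0),v_0)$, and the
Markov chain at $(\vs(q_0),v_0,\beta(v_0))$, where $v_0$ has law $\lambda$. Then
\[
\EE f(Z_n^\rho)-\EE f(Z_n)\to0\qquad(\rho\to0),
\]
uniformly in $q_0\in\cP_T(\rho)$, $d\lambda/d\omega\in F_1$, $f\in F_2$ and
$\beta\in F_3$.
\end{cor}

The equismooth families of \cite{MS} are relatively compact in $L^1$, by the
Kolmogorov--Riesz criterion, so they may be taken as $F_1$.

\begin{proof}
Take any sequence of data $(\rho,q_0,\lambda,f,\beta)$ with $\rho\to0$. Pass to a
subsequence along which $\vs(q_0)$, $\lambda$, $f$ and $\beta$ converge, with
$\lambda$ converging in total variation and $f$ uniformly on compact sets. By
Theorem \ref{thm:main}, $\EE f(Z_n^\rho)$ tends to a number $\ell$ that depends only
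on these four limits. For each term of the sequence, the theorem with
$(q_0,\lambda,f,\beta)$ held fixed provides $\rho'<\rho$ with
$|\EE f(Z_n^{\rho'})-\EE f(Z_n)|<\rho$. Since $\cP_T(\rho)\subset\cP_T(\rho')$, the
first argument also applies along the radii $\rho'$. Thus $\EE f(Z_n)\to\ell$ as
well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flight}}

Consider the Markov chain of Theorem \ref{thm:main} in case (A). Given the past,
$\xi_j$ has a density bounded by $c\vol(B)$. Hence each $t_n$, $n\geq1$, has a
density, and
\[
\PP(t_n\leq t)\leq\frac{(c\vol(B)\,t)^n}{n!}.
\]
So $t_n\to\infty$ almost surely, and \eqref{flight} defines a random flight process
$\Theta$.

By Theorem \ref{thm:main}, the infinite record converges in distribution in the
product topology. Realise this convergence almost surely, and mark the quantities at
radius $\rho$ by a superscript. Let $\ell_j^\rho$ be the macroscopic time spent in
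the $j$th scatterer. It vanishes for hard spheres. For a potential scaled to the
unit ball, an orbit with impact distance $s$ has angular speed $s/r^2\geq s$ inside
the ball. Therefore
\[
\ell_j^\rho\leq\ve\,\frac{\pi-\theta(s_j^\rho)}{s_j^\rho}\to0,
\]
because the impact distance $s_j^\rho$ converges to a point of the set $I$ in
\eqref{theta}. The exit times $t_j^\rho=\sum_{i\leq j}(\xi_i^\rho+\ell_i^\rho)$ thus
converge to $t_j$.

Fix $n$, and write $\overline\Theta{}^\rho=\Theta^\rho$ for hard spheres. For
$0\leq j<n$, the direction component of $\overline\Theta{}^\rho$ equals $v_j^\rho$ on
$[t_j^\rho,t_{j+1}^\rho)$. Up to time $t_n^\rho$, the position differs from $Q^\rho$
plus the time integral of this step function by at most
$\sum_{j\leq n}(2\ve+\ell_j^\rho)$. Let $\psi_\rho$ be the piecewise linear time
change that sends $t_j$ to $t_j^\rho$ for $0\leq j\leq n$ and has slope one
afterwards. Then $\psi_\rho$ tends uniformly to the identity, and
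$\overline\Theta{}^\rho\circ\psi_\rho\to\Theta$ uniformly on $[0,t_n)$. Since
$t_n\to\infty$, we conclude that $\overline\Theta{}^\rho\to\Theta$ almost surely in
the Skorokhod topology.

A fixed time $t\geq0$ is almost surely different from $t_1,t_2,\ldots$. For small
$\rho$ the particle is then outside the scatterers at time $t$, and
$\Theta^\rho(t)=\overline\Theta{}^\rho(t)\to\Theta(t)$. This gives the convergence of
the finite-dimensional distributions. \qed

\end{document}
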